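# Exact operator growth and eigenstate entanglement in the Rule 54 chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute out-of-time-order commutators (OTOCs) and eigenstate entanglement in the Floquet-Fredrickson-Andersen (Rule 54) chain. The infinite-temperature $X$–$Z$ OTOC is obtained in closed form at every position and time, and it saturates at $17/32$. For any two local operators we prove that the OTOC has an error-function front. Its saturation value is a finite sum of products of two-point functions, and it vanishes only if both operators conserve the quasiparticle numbers. On a ring of $L$ sites, typical orbit eigenstates are thermal up to a sharp cutoff at $2\log_2L$ sites. We determine the cutoff profile and show that the second Rényi entropy has two kinks rather than one.

---

In one-dimensional random circuits, a local operator spreads behind a diffusively broadening front, and the OTOC of two Pauli operators saturates at $1/2$ [1]. Gopalakrishnan [2] found numerically that the integrable Rule 54 automaton [3] has a similar front, with a plateau near $0.54$. He also found that its eigenstates look thermal on small subsystems, while their entanglement saturates at a scale logarithmic in $L$.

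The width of the front was later derived from kinetic theory [4]. That work left open whether the saturation value is universal and distinct from the chaotic one. Exact results exist for two-point functions [5], bounds on operator entanglement [6,7], the Bethe equations [8], and quenches [9]; see Ref. [10] for a review. Closest to our approach, Alba, Dubail and Medenjak [6] sorted a spin flip into nine local cases and observed that it shifts the history inside the light cone. Operators that move quasiparticles without filling the cone were constructed in Refs. [4,8]. To our knowledge, the Rule 54 OTOC itself has not been computed, and the eigenstate crossover is known only from numerics and the bound by the orbit length [2,7,11].

We prove three results. Theorem 1 gives the OTOC of Ref. [2] exactly. Theorem 2 gives the front and plateau for all pairs of local operators, and answers the question of Ref. [4] for this model. Theorem 3 resolves the eigenstate crossover. The longer proofs are in the Supplemental Material.

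*Model.*—The spins take values $s_x\in\{0,1\}$. One period $U$ flips every odd spin that has a neighbor equal to 1, and then does the same to the even spins. We count time in half periods. A *history* is a function on the cells $z=(x,t)$ with $x+t$ even that obeys

$$s(x,t+1)=s(x,t-1)\oplus[s(x-1,t)\vee s(x+1,t)].\tag{1}$$

It is fixed by the initial spins, $s_x=s(x,0)$ for even $x$ and $s_x=s(x,-1)$ for odd $x$. We therefore identify histories with basis states.

For a local operator $O$, let $O(z)$ be the same matrix acting on the row of spins translated by $z$. For $z=(x,2j)$ this is the Heisenberg operator at site $x$ after $j$ periods. The normalized trace $\langle O\rangle$ is the average of $\langle s|O|s\rangle$ over independent fair spins, and it is invariant under these translations. We write $\|O\|^2=\langle O^\dagger O\rangle$.

*Quasiparticle picture.*—We use a microscopic version of the change of coordinates that straightens hard-rod trajectories [12]. It encodes the conserved quasiparticle spacings of Ref. [2] in two binary words. Call a cell with value 0 a *zero*.

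**Lemma 1.** Histories with a zero at the origin correspond bijectively to pairs of binary words $(a_m)_{m\in\mathbb Z}$, $(b_n)_{n\in\mathbb Z}$. The zeros are the cells

$$(n-m,\;A_m+B_n),\qquad m,n\in\mathbb Z,\tag{2}$$

where $A_0=B_0=0$, $A_m-A_{m-1}=1+2a_m$ and $B_n-B_{n-1}=1+2b_n$.

*Proof.* Let $(x,t)$ be a zero, and set $a=s(x-1,t+1)$ and $b=s(x+1,t+1)$. By Eq. (1), site $x$ and its neighbors continue in one of three ways.

- If $a=b=0$, site $x$ is 0 at time $t+2$.
- If $a+b=1$, site $x$ takes the values $1,0$, and its neighbors take the values $0,1$ and $1,0$.
- If $a=b=1$, site $x$ takes the values $1,1,0$, and both neighbors take the values $1,0,1$.

The next zero on site $x$ thus occurs at $t+2+2a+2b$. In between, each neighbor has exactly one zero, at $t+1+2a$ and $t+1+2b$ respectively. The same holds backward in time, so zeros on adjacent sites interlace.

Label the zeros so that moving to the next one on the left raises $m$, and moving to the next one on the right raises $n$. Their times obey $t_{m+1,n+1}+t_{m,n}=t_{m+1,n}+t_{m,n+1}$, which gives Eq. (2). Conversely, any two words produce one of the listed patterns between consecutive zeros, so Eq. (1) holds. ∎

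The words can be read off the initial spins by a walk along the zeros. Start at a zero $(x,h)$ with $-3\le h\le2$, where $s_x=1$ if $h\notin\{0,-1\}$. Move to site $x+1$, backward along $a$ if $h\ge0$ and forward along $b$ if $h<0$. The letter read is $s_{x+1}$, except for $h=2,-3$, where Eq. (1) gives $1-s_{x+1}$. The entries below are (letter, new $h$).

| $h$ | $2$ | $1$ | $0$ | $-1$ | $-2$ | $-3$ |
|---|---|---|---|---|---|---|
| word | $a$ | $a$ | $a$ | $b$ | $b$ | $b$ |
| $s_{x+1}=0$ | $1,-1$ | $0,0$ | $0,-1$ | $0,0$ | $0,-1$ | $1,0$ |
| $s_{x+1}=1$ | $0,1$ | $1,-2$ | $1,-3$ | $1,2$ | $1,1$ | $0,-2$ |

A mirror walk runs to the left, with $a$ and $b$ exchanged. The table has three consequences.

(a) Given the earlier spins, each letter is a fresh fair bit. Since $h$ stays bounded, both words are read indefinitely. The two half-infinite words read are therefore independent fair sequences, independent of the spins at and behind the starting site. In particular, given a zero at the origin, all letters are independent and fair.

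(b) The new height depends only on $s_x$, $s_{x+1}$ and the parity of $x$.

(c) The ones in $a$ count the (odd, even) bonds in state $11$ together with the patterns $010$. This is the number $N_R$ of right-movers [4]. Likewise, the ones in $b$ count $N_L$.

Fix an even $r\ge2$. Let $z_+$ be the zero on site $r$ that (b) assigns to $(s_{r-1},s_r)$, and let $z_-$ be its mirror counterpart on site $-r$. These two zeros cut the words into $a^-a^\circ a^+$ and $b^-b^\circ b^+$. The *core* $(a^\circ,b^\circ)$ is read on the walk from $z_-$ to $z_+$, and it depends only on the spins in $[-r,r]$. The four outer words are fair and independent of those spins.

**Lemma 2.** Changing spins in $|x|<r-1$ changes only the core. Zeros with both labels after the core are translated by

$$w=\Delta N_R\,(1,1)+\Delta N_L\,(-1,1).\tag{3}$$

Zeros with both labels before the core are translated by $-w$. Zeros with one label before it and one after it do not move.

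*Proof.* The points $z_\pm$ and the outer words are unchanged. The displacement along $b^\circ$ minus the displacement along $a^\circ$ equals $z_+-z_-$, so both change by the same vector $w$. The translations then follow from Eq. (2). If $b^\circ$ gains $j$ letters, $a^\circ$ loses $j$. Hence $w=(j,\,j+2\Delta N_L)=(j,\,-j+2\Delta N_R)$, which is Eq. (3). ∎

Every local operator is accordingly a finite sum $O=\sum_wO_w$ of local operators with definite *charge* $w$.

*OTOCs.*—Let $C(x,t)=\frac14\|[X(0),Z(x,t)]\|^2$ on the infinite chain. This is the probability that flipping $s_0$ changes $s(x,t)$. Let $\tau_j$ be a sum of $j$ independent steps, each equal to 1 or 3 with probability $1/2$. Define

$$\pi_j(t)=\Pr(\tau_j=t)=2^{-j}\binom{j}{(t-j)/2},\qquad G(x,t)=\sum_{i\ge0}\pi_{|x|+2i}(t).$$

With $\Phi$ the standard normal distribution function, put $\Phi_{x,t}=\Phi\big((t-2|x|)/\sqrt{t/2}\big)$.

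**Theorem 1.** For every cell with $t\ge1$,

$$\begin{aligned}C(x,t)=\tfrac12\pi_{|x|}(t)+\tfrac1{32}\big[&8G(x,t)+14G(x,t-2)+3G(x,t-4)+G(x,t-6)\\&+4G(x-1,t-1)+4G(x+1,t-1)\big].\end{aligned}\tag{4}$$

Consequently $C(x,t)=\frac{17}{32}\Phi_{x,t}+O(t^{-1/2})$, uniformly in $x$. On a ray $|x|=vt+O(1)$ with $\frac12<v<1$, we have $C=e^{-\lambda(v)t+o(t)}$, where

$$\lambda(v)=v\ln2\,\Big[1-H\Big(\frac{1-v}{2v}\Big)\Big]$$

and $H$ is the binary entropy in bits.

The front has variance $t/8$, which agrees with the kinetic prediction [4] after converting units. The plateau $17/32=0.53125$ replaces the numerical estimate $0.54$ of Ref. [2].

When both operators are off-diagonal, each one displaces the place where the other acts. Deep inside the cone, Lemma 2 yields the exchange relation

$$V_{w'}(z)\,O_w(0)\,|s\rangle=O_w(-w')\,V_{w'}(z-w)\,|s\rangle .\tag{5}$$

This relation determines the OTOC.

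**Theorem 2.** For any local operators $O$ and $V$, as $t\to\infty$,

$$\|[O(0),V(x,t)]\|^2=\Gamma(O,V)\,\Phi_{x,t}+o(1)$$

uniformly in $x$, where

$$\Gamma(O,V)=2\|O\|^2\|V\|^2-2\,\mathrm{Re}\sum_{w,w'}\langle O_w^\dagger O_w(w')\rangle\,\langle V_{w'}^\dagger V_{w'}(w)\rangle .\tag{6}$$

If neither operator is a multiple of the identity, then $\Gamma(O,V)=0$ if and only if both commute with $N_R$ and $N_L$.

The shape of the front is thus the same for all operators, but its height is not. The plateau $\Gamma/4$ equals $17/32$ for $X$–$Z$, $31/64$ for $X$–$X$, and $0$ for $Z$–$Z$. It can lie on either side of the chaotic value $1/2$.

*Eigenstates.*—On a ring of even length $L$, each orbit of $U$, of length $T_r$, supports $T_r$ eigenstates. These are its Fourier sums [2,11]. The spectrum is degenerate, and as in Ref. [2] we work with this orbit basis.

Draw one of its $2^L$ states uniformly, and let $\rho$ be the reduced state on $\ell$ consecutive sites. Entropies are in bits, $\varphi=\Phi'$, and

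$$\Lambda=\log_2L,\qquad y=\frac{\ell-2\Lambda}{\sqrt{\Lambda/2}}.$$

**Theorem 3.** The following hold as $L\to\infty$, uniformly in $1\le\ell\le L/2$.

(i) With probability tending to one,
$$\tfrac12\|\rho-2^{-\ell}\mathbb 1\|_1=\min\{1,2\Phi(y)\}+o(1).$$

(ii) The mean von Neumann entropy is
$$\mathbb E S_1=2\Lambda-\sqrt{\Lambda/2}\,\big[\varphi(y)-y\,\Phi(-y)\big]+o(\sqrt\Lambda).$$

(iii) For fixed $1<\alpha\le5$, with probability tending to one,
$$S_\alpha=\min\{\ell,\ \Lambda+c_\alpha\ell,\ 2\Lambda\}+O(\log^2\Lambda),$$
where
$$c_\alpha=\frac12-\frac{1}{\alpha-1}\log_2\cosh\frac{(\alpha-1)\ln2}{4}.$$

The entire reduced state is therefore thermal up to $2\log_2L$ sites, and thermality is lost within a window of width $\sqrt{\log L}$. For the entropy $S_2$ studied in Ref. [2], $c_2=\frac74-\log_2(1+\sqrt2)\approx0.478$. The curve has kinks at $\ell\approx1.917\Lambda$ and $\ell\approx2.090\Lambda$.

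The mechanism is that a window of $\ell$ spins reads a fluctuating number of letters from each word, and each word can supply only about $\Lambda$ bits. Gaussian fluctuations of this number give (i) and (ii). Its large deviations give the middle regime in (iii).

*Discussion.*—The butterfly effect in Rule 54 is a rigid displacement of the history, set by the quasiparticle charge of the perturbation. For this reason the late-time four-point function reduces to two-point functions at short separations.

Theorems 1 and 2 concern the infinite chain at infinite temperature. On a ring, the displacement should double once the fronts cross. That would give a second plateau at $53/128\approx0.414$, close to the value $0.42$ seen in Ref. [2], but we have not proved this. Rényi indices above 5 are also left open.

## Supplemental Material

*Proof of Theorem 1.*—By symmetry between the two histories, take $s_0=0$ and $s_0'=1$. Classify the spins to the right of the origin as follows.

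- Type O: $s_1=0$, with $z_+=(1,-1)$.
- Type I: $s_1s_2=10$, with $z_+=(2,0)$.
- Type J: $s_1s_2=11$, with $z_+=(2,-2)$.

Classify the left side by reflection. These are the nine cases of Ref. [6]. By (a), the outer words remain fair in each case.

Represent a set of cells by the sum of the monomials $\xi^{(t+x)/2}\eta^{(t-x)/2}$, and put $Q=\xi\eta$. A step of $a$ multiplies by $\eta$ or $Q\eta$, and a step of $b$ by $\xi$ or $Q\xi$. Let $\mathcal A$ and $\mathcal B$ represent the paths that start at the origin and follow $a^+$ and $b^+$. Their means are

$$f_a=\frac1{1-\eta(1+Q)/2},\qquad f_b=\frac1{1-\xi(1+Q)/2}.$$

The product $f=f_af_b$ generates $G$.

Let $F$ and $F'$ be the zeros of the two histories whose $a$-label exceeds that of $z_+$ and whose $b$-label exceeds that of $z_-$. Every other zero either has $t<0$ or is common to both histories. At $t\ge0$ the histories therefore differ exactly on the symmetric difference $F\triangle F'$.

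The reading table gives the following cores, written in time order, with the left type listed first. We set $\mathcal P=(1+Q\eta\mathcal A)(1+Q\xi\mathcal B)$. The cases IO, JO and JI are mirror images.

| type | probability | $a^\circ,b^\circ$ in $s\to s'$ | $w$ | $F$ | $F'$ |
|---|---|---|---|---|---|
| OO | 1/4 | $0,0\to1,1$ | $(0,2)$ | $\mathcal{AB}$ | $Q\mathcal{AB}$ |
| OI | 1/8 | $1,01\to00,1$ | $(-1,-1)$ | $\mathcal A(1+Q\xi\mathcal B)$ | $\xi(1+\eta\mathcal A)\mathcal B$ |
| OJ | 1/8 | $1,00\to10,1$ | $(-1,1)$ | $\mathcal A(1+\xi\mathcal B)$ | $\xi(1+\eta\mathcal A)\mathcal B$ |
| II | 1/16 | $11,11\to01,01$ | $(0,-2)$ | $\mathcal P$ | $\mathcal P/Q$ |
| IJ | 1/16 | $11,10\to11,01$ | $0$ | $(1+Q\eta\mathcal A)(1+\xi\mathcal B)$ | $\mathcal P/Q$ |
| JJ | 1/16 | $10,10\to11,11$ | $(0,2)$ | $(1+\eta\mathcal A)(1+\xi\mathcal B)$ | $\mathcal P/Q$ |

By Lemma 1, a zero has another zero at displacement $(1,1)$ exactly when the next letter of $b$ is 0. The same holds for $(-1,1)$ with $a$, and for $(0,2)$ with both words. Negative displacements involve the preceding letters. These rules give the intersections.

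- In OO and II, $F'$ is $F$ translated by $\pm(0,2)$.
- In OI and OJ, no point of $\mathcal A$ lies in $F'$, because the zeros $Q\mathcal A$ of $s'$ are preceded by the $b$-letter 1. The rest of $F$ is the subset $Q\mathcal{AB}$ of $F'$, translated by $(1,1)$ and $(1,-1)$ respectively.
- In IJ, removing the common terms leaves the path $1+Q\eta\mathcal A$ and its disjoint translate.
- In JJ, removing the common terms leaves the cells $1$ and $Q^{-1}$, together with $Q$ times the OO case.

| type | $\mathbb E(F\cap F')$ | $\mathbb E(F\triangle F')$ |
|---|---|---|
| OO | $Qf/4$ | $(1+Q/2)f$ |
| OI | $Q\xi f/2$ | $f_a+\xi f_b+Qf$ |
| OJ | $\xi f_b+Qf/2$ | $f_a-\xi f_b+\xi f$ |
| II | $Q^3f/4$ | $(1+Q^{-1})\,\mathbb E\mathcal P-Q^3f/2$ |
| IJ | $\xi f_b(1+Q\eta f_a)$ | $(1+Q^{-1})(1+Q\eta f_a)$ |
| JJ | $\eta f_a+\xi f_b+Q^2f/4$ | $1+Q^{-1}+Q(1+Q/2)f$ |

Sum over the nine cases and drop $Q^{-1}/4$, the only term with $t<0$. Using $\eta(1+Q)f_a=2(f_a-1)$ and its mirror image, the generating function of $C$ becomes

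$$-\frac14+\frac{f_a+f_b}{2}+\frac{8+14Q+3Q^2+Q^3+4\xi+4\eta}{32}\,f .$$

Its coefficients are given by Eq. (4).

For the asymptotics, write $G(x,t)=\sum_{i\ge0}\pi_{|x|}(t-2i)\,u_i$. Here $u_i$ is the probability that a walk with steps $1,2,3$, of probabilities $\frac14,\frac12,\frac14$, visits $i$. We have

$$\sum_iu_i\zeta^i=\frac4{(1-\zeta)(4+3\zeta+\zeta^2)},$$

so $u_i=\frac12+O(2^{-i})$.

The variable $\tau_j$ has mean $2j$ and variance $j$. For $t/4\le|x|\le t$, the Berry–Esseen theorem and the bound $\max_t\pi_j(t)=O(j^{-1/2})$ give

$$G(x,t)=\tfrac12\Phi_{x,t}+O(t^{-1/2}).\tag{7}$$

Outside that range, Eq. (7) follows from $j\le\tau_j\le3j$. The coefficients in the bracket of Eq. (4) sum to 34, which gives $17/32$.

Finally, $\frac12\pi_{|x|}(t)\le C(x,t)\le2\Pr(\tau_{|x|-1}\le t)$. For $v>1/2$, Stirling's formula gives both sides the exponent $\lambda(v)$. ∎

*Proof of Theorem 2.*—Give each cell the label $(m,n)$ of the last zero on its site at or before it. Let $\mu$ be the smaller component of the label of $z=(x,t)$, measured from the label of the origin. Fix a margin $R$ that is large compared with all supports and charges below. We take $t\to\infty$ and then $R\to\infty$.

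*Step 1: position of the front.* Let $x\ge0$; the other case is its mirror image. The zero with relative label $(0,x)$ occurs at time $\tau_x+O(1)$. Successive zeros on a site are between 2 and 6 time units apart. Hence, uniformly in $x$,

$$\Pr(|\mu|\le R)=O(Rt^{-1/2}),\qquad\Pr(\mu>R)=\Phi_{x,t}+o(1).$$

*Step 2: exchange.* The history near a cell is determined by the position of its labeled zero and a bounded number of neighboring letters. An operator at that cell rewrites only such letters. For $|\mu|>R$, the operators at $0$ and at $z$ thus rewrite disjoint parts of both words. Neither moves the zeros far to the right, and a history is fixed by its words and one zero.

If $\mu<-R$, the other component of the label is at least $t/3-O(1)$. By Lemma 2, neither operator moves the neighborhood of the other, so they commute on $|s\rangle$.

If $\mu>R$, then $O_w$ moves the neighborhood of $z-w$ to $z$, and $V_{w'}$ moves the neighborhood of $0$ to $-w'$. Both sides of Eq. (5) then perform the same two rewrites with the same amplitudes. This proves Eq. (5) on the event $\mu>R$.

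*Step 3: clustering.* For local operators $N$ and $P$ we claim that

$$\mathbb E\big[\mathbf 1_{\mu>R}\langle s|N(z)P(0)|s\rangle\big]=\Phi_{x,t}\langle N\rangle\langle P\rangle+o(1).\tag{8}$$

It suffices to treat matrix units of definite charge. Let $N$ have charge $w'$. A history contributes only if $P|s\rangle=N(z)^\dagger|s\rangle$. Within a distance proportional to $R$ of the origin, the right side is $s$ translated by $w'$.

If $w'\ne0$, the history must agree with its translate on a stretch of initial spins whose length is proportional to $R$. A history with one right-mover and one left-mover has no translation symmetry, so some local event of positive probability rules out this agreement. Distant copies of that event are independent. The contribution therefore vanishes as $R\to\infty$, and $\langle N\rangle=0$ as well.

If $w'=0$, the condition forces $P$ to be diagonal, and hence $N$ too. Otherwise both sides of Eq. (8) vanish.

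It remains to treat diagonal $N$ and $P$. Condition on the spins in $[-r,r]$, an interval containing the support of $P$. This fixes the zero $z_0$ at which $a^+$ and $b^+$ both begin. The event selected by $N(z)$ is a finite disjoint union of events of the following form: the cell $z+d$ is a zero, followed by $j$ prescribed letters in each word.

Each such event has equilibrium probability $\frac124^{-j}$. The conditional probability that it occurs with both labels after the core is $G(z+d-z_0)\,4^{-j}$. This restriction on the labels differs from $\mu>R$ only when $|\mu|\le R$. Equation (7) now gives Eq. (8).

*Step 4: the norm.* Let $V_1,V_2$ be local near $z$, and let $P$ be local near $0$. Use Eq. (5) to move each component $P_w$ to the right of $V_2$, and then apply Eq. (8). Since $\langle P_w\rangle=0$ for $w\neq0$,

$$\mathbb E\big[\mathbf 1_{\mu>R}\langle s|V_1^\dagger PV_2|s\rangle\big]=\Phi_{x,t}\langle P\rangle\langle V_1^\dagger V_2\rangle+o(1).$$

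On the event $\mu>R$, the commutator $[V(z),O]$ acts as

$$\sum_{w,w'}\big[O_w(-w')V_{w'}(z-w)-O_wV_{w'}(z)\big].$$

Expand its squared norm and apply the previous formula. Different charges are orthogonal, so

$$\Gamma=\sum_{w,w'}\big\|O_w(-w')\otimes V_{w'}(-w)-O_w\otimes V_{w'}\big\|^2.\tag{9}$$

By translation invariance this equals Eq. (6).

*Step 5: vanishing.* If both operators have charge zero, Eq. (9) vanishes. Conversely, suppose $\Gamma=0$ and $O_w\ne0$ for some $w\ne0$. Choose a component $M=V_{w'}$ that is not a scalar. Equation (9) forces $M(w)$ to equal $M$ up to a phase.

For any local $P$ and any cell $z$, the norm $\|[P,M(z+kw)]\|$ is then independent of the integer $k$. Replacing $w$ by $-w$ if necessary, assume its time component is nonnegative. The limit of this norm as $k\to\infty$ does not depend on $z$. This follows from the asymptotic formula just proved, or from locality if the time component is zero.

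The norm vanishes when $z$ is far away in space, so it also vanishes at $z=0$. Thus $M$ commutes with every local operator, a contradiction. The same argument applies with $O$ and $V$ exchanged. ∎

*Values of the plateau.*—By the table of cores, $X$ has charge $\pm(0,2)$ with probability $3/8$, charge $(\pm1,\pm1)$ with probability $1/2$, and charge $0$ with probability $1/8$. A spin differs from its translate by these vectors with probability $3/4$, $1/2$ and $0$ respectively. Equation (6) gives $\Gamma(X,Z)/4=\frac9{32}+\frac14=\frac{17}{32}$, in agreement with Theorem 1.

For $X$–$X$, put $\kappa(w,w')=\langle X_w^\dagger X_w(w')\rangle$. It is real and even in $w'$, and $\kappa(0,0)=1/8$. The operators $X(\pm1,1)$ flip $s_{\pm1}$, so $\kappa$ vanishes for $w'=(\pm1,\pm1)$.

The operator $X(0,2)$ acts as $X(0)$ exactly when $s_2=s_{-2}=1$. Hence $\kappa(0,\pm(0,2))=0$, and $\kappa=1/16$ for each of the four pairs $w,w'\in\{\pm(0,2)\}$. The sum in Eq. (6) is $\frac1{64}+\frac4{256}=\frac1{32}$, so $\Gamma(X,X)/4=31/64$.

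*Proof of Theorem 3.*—A uniformly drawn eigenstate belongs to the orbit of a uniformly drawn configuration.

*Step 1: orbits.* By Lemma 1, ring configurations with $s_0=0$ correspond to pairs of cyclic words of lengths $p$ and $q=L-p$ with equal durations,

$$T=p+2N_R=q+2N_L.$$

These lengths and durations also appear in Refs. [7,8]. By Vandermonde's identity, there are $\binom{L}{2p-L/2}$ such pairs for a given $p$. Also $L/2\le T\le3L/2$.

Put $g=\gcd(p,q)=\gcd(p,L)$. In $LT/(2g)$ periods, the zeros on site $x$ run once through the labels $(m,n)\in\mathbb Z_p\times\mathbb Z_q$ with $n-m\equiv x\pmod g$. The configuration then recurs, so $T_r\le L^2$.

Site 0 holds a zero for at least a third of every orbit. An orbit property therefore has probability at most $3/2$ times its probability conditioned on $s_0=0$.

The conditional law of $p$ is unimodal with maximum $O(L^{-1/2})$, so $\Pr(d\mid p)\le1/d+O(L^{-1/2})$. Sum this over the prime powers $d$ that divide $L$, weighted by the logarithm of the prime. Mertens' estimate gives $\mathbb E\log g=O(\log\Lambda)$. By Markov's inequality, $\log_2g\le\log^2\Lambda$ with probability tending to one.

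*Step 2: regular orbits.* For a set $\mathcal W$ of words of length $k$, let $\#_a(\mathcal W;c)$ count the positions $m\equiv c\pmod g$ at which a member of $\mathcal W$ occurs in $a$. Call an orbit *regular* if $|p-L/2|\le L^{2/3}$ and both $a$ and $b$ have the following two properties.

- (R1) All cyclic subwords of length $\lceil4\Lambda\rceil$ are distinct.
- (R2) Let $k\le4\Lambda$, and let $\mathcal W$ be a single word or the set of all words with a given number of ones. Then, for every $c$, the count $\#_a(\mathcal W;c)$ is within $\nu/\Lambda+8\Lambda^4$ of $\nu=(p/g)|\mathcal W|2^{-k}$. For $b$, replace $p$ by $q$.

First take independent fair words. Two given subwords of length $j\le p/2$ coincide with probability $2^{-j}$, so (R1) fails with probability $O(L^{-2})$.

For (R2), split the positions into at most $2k$ groups of nonoverlapping subwords. By Bernstein's inequality, a group with mean $\nu_i$ deviates by more than $\nu_i/\Lambda+\Lambda^3$ with probability at most $2e^{-\Lambda^2/3}$. There are only polynomially many conditions in $L$.

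Each admissible pair of words has conditional probability $2^{1-L}$. Summing over $p$ thus costs a factor of at most $2L$. The condition on $p$ follows from its binomial law. Orbits are therefore regular with probability $1-O(1/L)$.

*Step 3: the reduced state.* Let $\omega$ be a spin pattern in the window. Anchor it at its leftmost zero and read outward in both directions. This gives a subword $\omega_a$ of $a$, of length $k$, and a subword $\omega_b$ of $b$, of length $k'=\ell-1-k$. The pattern occurs exactly when the anchor is a zero surrounded by these letters. The all-ones pattern is anchored at the zero that (b) assigns to its second site, where one extra letter 1 fixes the first two spins.

The frequency of $\omega$ along the orbit is thus

$$\rho(\omega)=\frac{2g}{LT}\sum_{c\in\mathbb Z_g}\#_a(\omega_a;c)\,\#_b(\omega_b;c+c_\omega),\tag{10}$$

for an offset $c_\omega$ fixed by $\omega$. Averaged over all eigenstates, $\rho(\omega)$ equals $2^{-\ell}$ exactly.

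The reading table gives

$$k=\frac\ell2-\sum_x(-1)^xs_{x-1}s_x+O(1),\qquad\min(k,k')\ge\frac\ell4-O(1).\tag{11}$$

The second bound holds because the two subwords have equal durations up to $O(1)$. By (R1), any window of at least $17\Lambda$ sites determines the position on a regular orbit. In particular, the complement of our window does. So $\rho$ is diagonal, with entries given by Eq. (10), for every quasienergy.

It follows that $S_\alpha$ is nondecreasing in $\ell$ and at most $\log_2T_r\le2\Lambda$. It suffices to treat $\ell\le4\Lambda$, since all three claimed expressions have saturated by then.

Define $J(\omega)=\min(k,\Lambda)+\min(k',\Lambda)$. We use two bounds. First, (R2) and Eq. (10) give

$$\rho(\omega)\le(g\Lambda)^{O(1)}\,2^{-J(\omega)}.\tag{12}$$

Second, for a given anchor and $k$, at most $\min(2^k,p)\min(2^{k'},q)\le2^J$ patterns occur on the orbit.

Let $K$ and $K'$ be the values of $k$ and $k'$ for a uniformly random pattern. The summands in Eq. (11) are 1-dependent, with variance $3/16$ and neighboring covariance $-1/16$. Hence $K$ obeys a central limit theorem with mean $\ell/2+O(1)$ and variance $\ell/16+O(1)$. For bounded $y$,

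$$\frac{(K-\Lambda,\;K'-\Lambda)}{\sqrt{\Lambda/8}}\ \Longrightarrow\ (y+\mathcal N,\;y-\mathcal N),\tag{13}$$

where $\mathcal N$ is standard normal. The variance bound supplies uniform integrability and controls large $|y|$.

*Step 4: trace distance.* Take a regular orbit with $\log_2g\le\log^2\Lambda$. Then (R2) gives $T=L(1+o(1))$.

If $\max(k,k')\le\Lambda-\Lambda^{1/3}$, every count in Eq. (10) is asymptotic to its mean, so $\rho(\omega)=2^{-\ell}(1+o(1))$. Among patterns with $\max(k,k')\ge\Lambda+\Lambda^{1/3}$, at most $\ell^22^{\ell-\Lambda^{1/3}}=o(2^\ell)$ occur. The remaining patterns form a vanishing fraction, by Eq. (13). Therefore

$$\tfrac12\|\rho-2^{-\ell}\mathbb 1\|_1=\sum_\omega\big(2^{-\ell}-\rho(\omega)\big)_+=\Pr(\max(K,K')>\Lambda)+o(1).$$

Equation (13) gives (i).

*Step 5: von Neumann entropy.* Equation (12) bounds $S_1$ from below by $\sum_\omega\rho(\omega)J(\omega)-O(\log g\Lambda)$. Conditioning on the anchor and $k$, and counting patterns, bounds it from above by the same sum plus $O(\log\Lambda)$. Irregular orbits contribute $O(\Lambda/L)$ to the mean. Averaging gives

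$$\mathbb ES_1=2\Lambda-\mathbb E(\Lambda-K)_+-\mathbb E(\Lambda-K')_++O(\log\Lambda).$$

Equation (13) and $\mathbb E(\mathcal N-y)_+=\varphi(y)-y\Phi(-y)$ give (ii).

*Step 6: Rényi entropies.* Put $\gamma=\alpha-1$, and again take a regular orbit with $\log_2g\le\log^2\Lambda$. By Eq. (11), the two-site transfer matrix for $\mathbb E\,2^{-\gamma(K-\ell/2)}$ is

$$\frac14\begin{pmatrix}1&1\\1&2^{\gamma}\end{pmatrix}\begin{pmatrix}1&1\\1&2^{-\gamma}\end{pmatrix}.$$

Its largest eigenvalue is $\cosh^2(\gamma\ln2/4)$. Thus $\mathbb E\,2^{-\gamma K}=O(2^{-\gamma c_\alpha\ell})$, and the same holds for $K'$. Using $2^{-\gamma J}\le(2^{-\gamma k}+L^{-\gamma})(2^{-\gamma k'}+L^{-\gamma})$, we obtain

$$\mathbb E\sum_\omega\rho(\omega)2^{-\gamma J(\omega)}=O\big(2^{-\gamma\ell}+L^{-\gamma}2^{-\gamma c_\alpha\ell}+L^{-2\gamma}\big).$$

Equation (12) and Markov's inequality, applied with a factor $\Lambda^2$ to each $\ell\le4\Lambda$, give the lower bound on $S_\alpha$ in (iii).

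For the upper bound, $S_\alpha\le\min(\ell,2\Lambda)$ is already known. Put $\theta=(1+2^{-\gamma/2})^{-1}\le4/5$. Choose integers within $O(1)$ of

$$k=\tfrac{3-2\theta}4\,\ell,\qquad k'=\tfrac{1+2\theta}4\,\ell,\qquad j=\theta k,\qquad j'=(1-\theta)k',$$

such that $k+2j=k'+2j'$ and $k+k'+1\in\{\ell,\ell+1\}$. By monotonicity we may use the window of length $k+k'+1$.

Let $\Omega$ be the set of patterns that begin with 0 and whose subwords have lengths $k,k'$ and contain $j,j'$ ones. Every such pair of subwords arises from a pattern. Indeed, their durations are equal, so a walk that has exhausted one of them must next read the other.

Set $u=\binom kj2^{-k}$ and $u'=\binom{k'}{j'}2^{-k'}$. For large $L$ both exceed $L^{-0.8}$, because $\ell\le4\Lambda$ and $(1+2\theta)(1-H(\theta))<0.73$. By (R2) and Eq. (10), $\rho(\Omega)\ge\mathrm{const}\cdot uu'$, and at most $(2^ku)(2Lu')$ patterns of $\Omega$ occur. Hölder's inequality gives

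$$\mathrm{tr}\,\rho^\alpha\ge\mathrm{const}\cdot uu'\,(2^kL)^{-\gamma}.$$

Finally, $\log_2uu'=-\ell(1-H(\theta))+O(\log\Lambda)$ and $H(\theta)+\gamma\theta/2=\log_2(1+2^{\gamma/2})$. Together these give $S_\alpha\le\Lambda+c_\alpha\ell+O(\log\Lambda)$, which completes (iii). ∎
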